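\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fs}{\mathfrak{s}}
\allowdisplaybreaks[3]

\title[Melting of Patterns in a Spatial Ecological Model]{The Melting of Patterns in a One-Dimensional Spatial Ecological Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The long-time behavior of the Bolker--Pacala model on the real line is studied. The kinetic equation of this model can have stable spatially periodic solutions. It is proved that the infinite particle system never sustains such an order. The mortality rate is an arbitrary positive number, the dispersal and competition kernels decay exponentially and may be discontinuous, and the competition is nondegenerate at short distances. Then the state at time $t$ becomes invariant under shifts in space and in time as $t\to+\infty$, uniformly in the initial state, and periodic patterns fade at a polynomial rate. All limit states are stationary, all stationary states are translation invariant, and the extreme ones are mixing in space and in time. No smallness, monotonicity or reversibility is assumed.
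\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

\subsection{Posing}

A population living in a homogeneous habitat can arrange itself in a regular array of clumps. A basic question of spatial ecology is whether the interaction between individuals is able to maintain such an order indefinitely. We study it for the model of Bolker and Pacala \cite{BP}, in which a population is a locally finite set $\gamma\subset\R^d$ and the dynamics is specified by
\begin{eqnarray}\label{L}
(LF)(\gamma) &=& \sum_{x\in\gamma}\left[m+E^{-}(x,\gamma\setminus x)\right]\left[F(\gamma\setminus x)-F(\gamma)\right]\\
&&+\int E^{+}(y,\gamma)\left[F(\gamma\cup y)-F(\gamma)\right]dy, \nonumber
\end{eqnarray}
with $E^{\pm}(x,\gamma)=\sum_{y\in\gamma}a^{\pm}(x-y)$. Here $m$ is the intrinsic mortality rate, $a^{+}$ is the dispersal kernel, and $a^{-}$ is the competition kernel. We write $\langle a^\pm\rangle$ for their integrals.

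Kondratiev and Kozitsky \cite{KK,KK2} constructed the evolution of states $\mu_0\mapsto\mu_t$ of the infinite system for all $t>0$ and showed that it preserves the class of sub-Poissonian states. For $m>\langle a^{+}\rangle$ their estimates yield extinction. For $m<\langle a^{+}\rangle$ the estimates grow with $t$ and give no information on the limit $t\to+\infty$.

What one expects in the latter case comes mostly from the kinetic equation
\begin{equation}\label{kin}
\partial_t u=a^{+}*u-mu-u\,(a^{-}*u),
\end{equation}
which describes the model at high density \cite{FM,FKKK}. Its constant solution $\bar u=(\langle a^{+}\rangle-m)/\langle a^{-}\rangle$ is linearly unstable if, for some wave number $q$,
\begin{equation}\label{Turing}
\hat a^{+}(q)-\langle a^{+}\rangle-\bar u\,\hat a^{-}(q)>0 .
\end{equation}
Near the onset of this Turing instability, and under nondegeneracy conditions, Kuehn and Tkachov \cite{KT} constructed periodic stationary solutions of (\ref{kin}) on the line. They also proved stability under perturbations of the same period and phase. Periodic arrays of clumps are seen in simulations of closely related individual-based models as well \cite{HL,BML}.

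Thus the question is whether the infinite system (\ref{L}) has states that remain periodic in space, or oscillate in time, in spite of the demographic noise. The system is not monotone and in general not reversible, its rates are unbounded, and in the regime (\ref{Turing}) no nontrivial stationary state is known explicitly. In this work we answer the question for $d=1$. The answer is negative, however high the density is.

\subsection{Presenting the result}

Let $d=1$, let $m>0$, and let the kernels satisfy Assumption \ref{Ass} below, which admits Gaussian, Laplace and top-hat kernels of all heights and widths. We obtain the following.
\begin{itemize}
\item[(i)] In every bounded window, the total variation distance between $\mu_t$ and its shift in space or in time is $O((\log t)^{-1/2})$, uniformly in $\mu_0$ (Theorem \ref{1tm}).
\item[(ii)] Every nonzero Fourier mode of the state decays as a power of $t$. In particular, a periodic initial state becomes homogeneous at a polynomial rate (Theorem \ref{2tm}).
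\item[(iii)] Every limit point of $\mu_t$ is stationary, and every stationary state is translation invariant. The extreme stationary states are mixing in space and in time (Theorem \ref{3tm}).
\end{itemize}
This is a theorem of Mermin--Wagner type for a system out of equilibrium. Its relation to earlier work, and what it leaves open, are discussed in subsection \ref{SScom}.

\section{The Basic Notions}

\subsection{The configuration spaces}

From now on $d=1$. By $\Gamma$ we denote the set of locally finite subsets of $\R$, with the $\sigma$-field generated by the counting maps, and by $\Gamma_0$ the set of finite ones. We put
\[
\gamma^R=\gamma\cap[-R,R],\qquad \Delta_k=[k,k+1),\qquad n_k(\gamma)=|\gamma\cap\Delta_k|,\quad k\in\Z .
\]
A configuration is \emph{tempered} if $\sum_{x\in\gamma}e^{-\varepsilon|x|}<\infty$ for each $\varepsilon>0$. The set of such configurations is $\Gamma_*$. The Lebesgue--Poisson measure $\lambda$ on $\Gamma_0$ is the one whose restriction to $n$-point configurations is $dx_1\cdots dx_n/n!$.

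\subsection{Functions and measures on configuration spaces}

A \emph{state} is a probability measure $\mu$ on $\Gamma_*$, and $\mu(F)=\int F\,d\mu$. Every probability measure on $\Gamma$ with $\sup_k\mu(n_k)<\infty$ is a state. The correlation functions $k^{(n)}_\mu$ are the densities of the factorial moment measures of $\mu$. The state is \emph{sub-Poissonian} if, for some $C>0$,
\begin{equation}\label{sP}
k^{(n)}_\mu\leq C^n,\qquad n\in\mathbb N .
\end{equation}

Let $\cF_r$ be the set of measurable $F:\Gamma\to[-1,1]$ that depend only on $\gamma^r$. Multiples of such functions are called \emph{local}. We set
\[
\|\mu-\mu'\|_r=\sup_{F\in\cF_r}|\mu(F)-\mu'(F)| ,
\]
and $\|\mu-\mu'\|$ is the same supremum taken over all measurable $F$ with $|F|\leq1$. A sequence of states converges \emph{locally} to $\mu$ if $\mu_n(F)\to\mu(F)$ for all local $F$. Translations act by $(\tau_yF)(\gamma)=F(\gamma+y)$. If $S$ is a Markov operator, such as $\tau_y$, then $\mu S$ is the measure $F\mapsto\mu(SF)$.

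\section{The Model and the Results}

\subsection{The model}

We impose the following conditions on the parameters of (\ref{L}).

\begin{assumption}\label{Ass}
The rate $m$ is positive. The kernels $a^{\pm}:\R\to[0,\infty)$ are even, Borel measurable, and continuous at almost every point. There exist positive $A$, $\kappa$, $c_0$, $r_0$ such that
\begin{equation}\label{ass}
a^{\pm}(x)\leq Ae^{-4\kappa|x|}\ \ \text{for all } x,\qquad a^{-}(x)\geq c_0\ \ \text{for } |x|<r_0 .
\end{equation}
\end{assumption}

By changing the unit of length we take $r_0=1$, and we may suppose that $\kappa\leq1$. Unless other dependence is indicated, $c$ and $C$ are positive constants that depend only on $m$ and $a^\pm$. They may change from line to line.

On $\Gamma_0$ the operator $L$ generates a jump process $\gamma_t$. It does not explode, as the total birth rate is $\langle a^{+}\rangle|\gamma|$. Let $P_t$ be its semigroup. The infinite system is the limit of finite ones.

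\begin{proposition}\label{1pn}
For $\gamma\in\Gamma_*$ and local $F$, the limit
\[
P_tF(\gamma)=\lim_{R\to\infty}P_tF(\gamma^R)
\]
exists. It defines a Markov semigroup on $\Gamma_*$ that commutes with the translations. If $\mu_0$ is sub-Poissonian, then $\mu_0P_t$ is the state constructed in \cite[Theorem 3.3]{KK}.
\end{proposition}

We write $\mu_t=\mu_0P_t$, and call $\mu$ \emph{stationary} if $\mu P_t=\mu$ for all $t$.

\subsection{The results}

Assumption \ref{Ass} is in force in all that follows.

\begin{theorem}\label{1tm}
For all $r,h>0$ there exists $C_{r,h}$ such that, for every state $\mu_0$ and all $t\geq2$, $|y|\leq h$, $0\leq s\leq h$,
\begin{equation}\label{main}
\|\mu_t\tau_y-\mu_t\|_r+\|\mu_{t+s}-\mu_t\|_r\leq\frac{C_{r,h}}{\sqrt{\log t}} .
\end{equation}
\end{theorem}

An order with a definite wavelength disappears much faster.

\begin{theorem}\label{2tm}
There exists $\beta>0$, and for each $r>0$ a constant $C_r$, such that for every state $\mu_0$ and all $F\in\cF_r$, $q\neq0$, $t\geq1$, $R\geq t^{1/4}$,
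\begin{equation}\label{mode}
\left|\frac1R\int_0^Re^{iqx}\mu_t(\tau_xF)\,dx\right|\leq C_r\,t^{-\beta\min(q^2,1)} .
\end{equation}
If $\mu_0\tau_p=\mu_0$ for some $p>0$, then, with $\beta_p=\frac{\beta}{2}\min\{(2\pi/p)^2,1\}$,
\begin{equation}\label{per}
\sup_{y\in\R}\|\mu_t\tau_y-\mu_t\|_r\leq C_{r,p}\,t^{-\beta_p},\qquad t\geq1 .
\end{equation}
\end{theorem}

The third theorem describes the possible limits.

\begin{theorem}\label{3tm}
\begin{itemize}
\item[{\it (i)}] Let $(\mu_t)_{t\in\R}$ be states such that $\mu_{t+s}=\mu_tP_s$ for all $t\in\R$, $s\geq0$. Then $\mu_t$ is independent of $t$ and translation invariant. In particular, every stationary state is translation invariant.
\item[{\it (ii)}] For every $\mu_0$ and every sequence $t_n\to+\infty$, a subsequence of $\mu_{t_n}$ converges locally to a stationary state.
\item[{\it (iii)}] Let $\mu$ be stationary and let $F$, $G$ be local. Then $P_tF$ converges in $L^2(\mu)$ as $t\to+\infty$, and $\mu(F\,\tau_xG)$ converges as $|x|\to\infty$. If $\mu$ is an extreme point of the set of stationary states, these limits are $\mu(F)$ and $\mu(F)\mu(G)$, respectively.
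\end{itemize}
\end{theorem}

For the correlation functions $k_t^{(n)}$ obtained in \cite{KK}, the first two theorems have the following consequence.

\begin{corollary}\label{1co}
Let $\mu_0$ be sub-Poissonian. For all $n$, $y$ and $s\geq0$, the differences
\[
k^{(n)}_t(x_1+y,\dots,x_n+y)-k^{(n)}_t(x_1,\dots,x_n)\quad\text{and}\quad k^{(n)}_{t+s}-k^{(n)}_t
\]
tend to zero in $L^1_{\rm loc}(\R^n)$ as $t\to+\infty$. If $\mu_0$ is $p$-periodic and $\bar k_t$ is the mean value of $k^{(1)}_t$, then
\[
\int_0^p|k_t^{(1)}(x)-\bar k_t|\,dx\leq C_p\,t^{-\beta_p/2},\qquad t\geq1 .
\]
\end{corollary}

\subsection{Comments and comparison}\label{SScom}

\subsubsection{On the basic assumption}

Assumption \ref{Ass} imposes no relation between $m$, $a^{+}$ and $a^{-}$. For instance, take $0<m<1$ and
\[
a^{+}=(2\sigma)^{-1}\mathbb I_{[-\sigma,\sigma]},\qquad a^{-}=N^{-1}\mathbb I_{[-1,1]} .
\]
For small $\sigma$, condition (\ref{Turing}) holds at $q=3\pi/2$ whatever $N$ is, and $\bar u$ is proportional to $N$. Our theorems apply to each $N$, with constants that depend on $N$. The lower bound in (\ref{ass}) is the condition used in \cite[Proposition 3.7]{KK} and in \cite{KK2} to suppress clustering.

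\subsubsection{On the results}

Let the particle system start from a Poisson state whose density is proportional to a periodic stationary solution of (\ref{kin}). By Corollary \ref{1co} its density flattens at a polynomial rate. Hence the periodic solutions of \cite{KT} can describe only transient states of the particle system. Claim (i) of Theorem \ref{3tm} also excludes oscillations in time and waves that travel with a fixed law.

Translation invariance alone would not exclude order, since a periodic pattern with a uniformly distributed phase is translation invariant. Claim (iii) excludes this too. The correlations of a stationary state cannot keep oscillating at large distances, so their spectral measures have no atoms (Bragg peaks) at $q\neq0$.

The reason behind these facts is that the space-time of the model is two-dimensional. What is observed at time $T$ is determined by a region of size of order $T$. One can displace the entities in this region gradually, by an amount of order $1/T$ per generation. The cost of this, measured by the Fisher information, is of order $T^{-2}\cdot T^{d+1}$, which is bounded for $d=1$. Each of about $\log t$ time scales then erases a fixed part of the memory of the position.

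The argument does not work for $d\geq2$, and the existence of periodic states in higher dimensions is left open. Neither do we treat $m=0$ or kernels with power tails. Our theorems do not say for which parameters the population survives, or how many stationary states there are.

\subsubsection{Comparison}

The long-time results of \cite{E,BD,HW} concern superprocess, discrete-time or lattice versions of the model. Convergence to equilibrium is obtained in \cite{BD,HW} for competition that is on-site or nearly so. For general competition kernels on the lattice, Maillard and Penington \cite{MP} proved survival and a shape theorem at high density. These works do not describe the limit states in the regime (\ref{Turing}). We know of no earlier theorem on the translation invariance of the stationary states of (\ref{L}) in this regime.

For finite-range lattice systems on $\Z$ with bounded rates, Mountford \cite{Mo} and Ram\'{\i}rez and Varadhan \cite{RV} proved that all limit points are stationary. We take from \cite{RV} the idea of comparing the process with a slightly accelerated copy by means of relative entropy. The unbounded rates are handled by Lemma \ref{2lm}.

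The main part of this work concerns shifts in space, which have no continuous counterpart on a lattice. In equilibrium, the conservation of continuous symmetries in two dimensions goes back to \cite{MW}. For translations of Gibbs point processes it was proved in \cite{FP,Ri}. These theorems rely on the Gibbs property, which is not available for our states. We work instead with the history of the population, conditioned on its genealogy and on the record of who killed whom. The positions then form a random field with a density that depends only on their differences.

To admit discontinuous kernels we tie some entities together by sparse random bonds. This device is due to Ioffe, Shlosman and Velenik \cite{ISV}, and was developed for point processes by Richthammer \cite{Ri}. The averaging over scales in subsection \ref{SSmain} is a variant of the proof of the zero--two law \cite{OS}. The exponent in (\ref{mode}) has the form familiar from \cite{MS}. Bounds that are uniform in the initial configuration, as in Lemma \ref{1lm}, appear for lattice models in \cite{HW,MP}.

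\section{Evolution of States}

The proofs of all the statements above rest on Lemma \ref{Shift}, which is established in Section \ref{S5}. We first derive two estimates for finite systems and use them to construct the infinite one.

\subsection{Auxiliary estimates}

By dropping the death terms in (\ref{L}) we get, for $\gamma\in\Gamma_0$,
\begin{equation}\label{spread}
\E_\gamma\sum_{x\in\bigcup_{s\leq t}\gamma_s}e^{\kappa|x|}\leq e^{Ct}\sum_{x\in\gamma}e^{\kappa|x|} .
\end{equation}
The local population is measured by
\[
M_k=\sum_{j\in\Z}e^{-\kappa|j-k|}n_j,\qquad H_k=\sum_{j\in\Z}e^{-\kappa|j-k|}(1+n_j^2).
\]
By the Cauchy--Schwarz inequality, $M_k+M_k^2\leq CH_k$.

\begin{lemma}\label{1lm}
The following bounds hold uniformly in $\gamma\in\Gamma_0$.
\begin{itemize}
\item[{\it (i)}] For $\theta>0$, $t\geq t_0>0$ and finite $S\subset\Z$,
\[
\E_\gamma\exp\Big(\theta\sum_{k\in S}M_k(\gamma_t)\Big)\leq e^{C_{\theta,t_0}|S|}.
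\]
\item[{\it (ii)}] There exists $c_*>0$ such that, for finite $S\subset\{1,2,\dots\}\times\Z$,
\[
\E_\gamma\exp\Big(c_*\sum_{(l,k)\in S}\int_l^{l+1}H_k(\gamma_t)\,dt\Big)\leq e^{C|S|}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
Attach to each $z\in S$ an index $k_z\in\Z$ and a Lipschitz function $\chi_z(t)\geq0$ that vanishes at $t=0$ and outside an interval of length $3$. Set
\[
\phi_j(t)=\sum_{z\in S}\chi_z(t)^2e^{-\kappa|j-k_z|},\qquad W(t,\gamma)=\sum_j\phi_j(t)n_j(\gamma).
\]
Suppose that all $\phi_j$, $\chi_z$ and $|\chi_z'|$ are bounded by $\Phi$. The constants in this proof depend on $\Phi$.

The rate of births in $\Delta_j$ is at most $C\sum_{j'}e^{-2\kappa|j-j'|}n_{j'}$, and the rate of deaths there is at least $c_0n_j(n_j-1)$. Moreover,
\[
\phi_j\leq e^{\kappa|j-j'|}\phi_{j'},\qquad e^{\phi_j}-1\leq e^{\Phi}\phi_j,\qquad 1-e^{-\phi_j}\geq e^{-\Phi}\phi_j .
\]
Hence
\[
e^{-W}(\partial_t+L)e^{W}\leq\sum_j\left[\phi_j'n_j+\phi_j(Cn_j-2cn_j^2)\right].
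\]
The expression $2\chi_z\chi_z'n+\chi_z^2(Cn-cn^2)$ is bounded above by a concave quadratic function of $\chi_zn$, and it vanishes if $\chi_z=0$. Therefore the right-hand side is at most $C\sum_z\mathbb I_{\{\chi_z>0\}}-c\sum_j\phi_jn_j^2$. A nonnegative local supermartingale is a supermartingale, and $W(0,\cdot)=0$. Thus
\[
\E_\gamma\exp\Big(W(t,\gamma_t)+c\int_0^t\sum_j\phi_j(s)n_j(\gamma_s)^2\,ds\Big)\leq e^{3C|S|}.
\]
For (i), suppose that $t_0\leq1$ and take $\chi_k(s)=\sqrt\theta\,(1-|t-s|/t_0)_+$. For (ii), take $\chi_{(l,k)}(s)=(1-{\rm dist}(s,[l,l+1]))_+$ and $t$ large. In both cases $\Phi$ can be chosen independently of $S$ and $t$.
\end{proof}

The next lemma shows that perturbations travel at a finite speed, although the death rates are unbounded.

\begin{lemma}\label{2lm}
There exist $\omega\in(0,\kappa]$ and $C_0$ with the following property. The processes started from any $\gamma,\gamma'\in\Gamma_0$ can be coupled so that, for all $y$, $r$, $t$, the probability that $\gamma_t$ and $\gamma_t'$ differ in $[y-r,y+r]$ is at most
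\[
e^{\omega r+C_0t}\sum_{x\in\gamma\triangle\gamma'}e^{-\omega|x-y|}\Big(1+\sum_{z\in\gamma\cap\gamma'}e^{-\omega|x-z|}\Big).
\]
\end{lemma}

\begin{proof}
We divide the entities into the set $Z$ of common ones and the set $D$ of discrepancies, each of which belongs to only one of the two populations. Offspring inherit the type of the parent. A common entity $z$ dies in both populations at rate $m+E^{-}(z,Z\setminus z)$. A discrepancy $x$ kills $z$ in its own population at rate $a^{-}(x-z)$, and $z$ then becomes a discrepancy of the other population. The discrepancy $x$ dies at the rate prescribed by (\ref{L}), which is at least $E^{-}(x,Z)$.

For $\omega\in(0,\kappa]$ set
\[
w(x)=e^{-\omega|x-y|},\quad G(x)=1+\sum_{z\in Z}e^{-\omega|x-z|},\quad U=wG,\quad V=\sum_{x\in D}U(x).
\]
Note that $U(x')\leq e^{2\omega|x-x'|}U(x)$. For $x\in\Delta_k$ put $Q(x)=\sum_je^{-\omega|j-k|}n_j(Z)^2$. We estimate the drift of $V$, with constants independent of $\omega$.

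Births of both types contribute at most $CV$. The deaths of common entities caused by common ones contribute at most
\begin{equation}\label{good}
\sum_{x\in D}w(x)\left[CG(x)-cQ(x)\right].
\end{equation}
When $x\in D$ kills $z\in Z$, the sum $V$ increases by at most $U(z)$. Since $a^{-}$ is even, $z$ kills $x$ at the same rate, which decreases $V$ by $U(x)$. Together these transitions contribute at most
\begin{equation}\label{bad}
\sum_{x\in D}U(x)\sum_{z\in Z}a^{-}(x-z)\big(e^{2\omega|x-z|}-1\big)\leq C\omega\sum_{x\in D}w(x)G(x)\sum_{z\in Z}e^{-\kappa|x-z|}.
\end{equation}
The last inner sum is at most $G(x)$. By the Cauchy--Schwarz inequality it is also at most $CQ(x)^{1/2}$, and $G(x)-1\leq C\omega^{-1/2}Q(x)^{1/2}$. Hence (\ref{bad}) does not exceed
\[
CV+C\omega^{1/2}\sum_{x\in D}w(x)Q(x).
\]
For small $\omega$ the second term is absorbed by (\ref{good}). The remaining transitions decrease $V$. Thus the drift is at most $C_0V$, and $\E V_t\leq e^{C_0t}V_0$. Finally, $V_t\geq e^{-\omega r}$ if there is a discrepancy in $[y-r,y+r]$.
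\end{proof}

\subsection{The proof of Proposition \ref{1pn}}

Set
\[
V_R(\gamma)=\sum_{x\in\gamma,\ |x|>R}e^{-\omega|x|}\Big(1+\sum_{z\in\gamma}e^{-\omega|x-z|}\Big).
\]
For tempered $\gamma$ we have $V_R(\gamma)\to0$ as $R\to\infty$. Also,
\begin{equation}\label{VR}
\mu(V_R)\leq Ce^{-\omega R}\sup_k\mu(n_k^2).
\end{equation}
By Lemma \ref{2lm}, for $F\in\cF_r$ and any finite $\xi$ with $\gamma^R\subset\xi\subset\gamma$,
\begin{equation}\label{loc}
|P_tF(\xi)-P_tF(\gamma^R)|\leq2e^{\omega r+C_0t}V_R(\gamma).
\end{equation}
So the laws at time $t$ converge in each norm $\|\cdot\|_r$, along any finite sets that exhaust $\gamma$. By Kolmogorov's extension theorem the limit is a probability kernel on $\Gamma$. It commutes with the translations and satisfies (\ref{loc}) with $\xi=\gamma$. Claim (i) of Lemma \ref{1lm} passes to the limit, so for $t>0$ the kernel is concentrated on $\Gamma_*$.

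By (\ref{VR}) and (\ref{loc}), $P_sF$ is approximated in $L^1(\mu)$ by the local functions $\gamma\mapsto P_sF(\gamma^R)$. This gives the following continuity property:
\begin{equation}\label{Feller}
\mu_n\to\mu\ \text{locally},\quad \sup_{n,k}\mu_n(n_k^2)<\infty\quad\Longrightarrow\quad \mu_n(P_sF)\to\mu(P_sF).
\end{equation}
Applied to the laws at time $t>0$ of the processes started from $\gamma^n$, it yields $P_{t+s}=P_tP_s$.

It remains to identify the evolution with that of \cite{KK}. This identification is needed only for Corollary \ref{1co}. For $\eta\in\Gamma_0$ let $E^{\pm}(\eta)=\sum_{x\in\eta}E^\pm(x,\eta\setminus x)$. By (\ref{ass}),
\[
E^{+}(\eta)\leq C\sum_kn_k^2,\qquad E^{-}(\eta)+c_0|\eta|\geq c_0\sum_kn_k^2 ,
\]
so the basic assumption of \cite{KK} holds. By \cite[Theorems 3.3 and 3.4]{KK}, the correlation functions $k_t$ constructed there obey (\ref{sP}) with a common constant on each bounded time interval.

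On a short time interval, whose length depends only on the constant in (\ref{sP}) for $\mu_0$, the function $k_t$ is a weak limit of correlation functions of finite systems; see \cite[Corollary 5.9 with its proof, and Lemmas 5.10, 5.11]{KK}. These systems start from the law of $\gamma^R$ under $\mu_0$, restricted to at most $N$ points, and their birth rate at $x$ is multiplied by $e^{-\sigma x^2}$. One lets $\sigma\downarrow0$, then $N\to\infty$, then $R\to\infty$.

The same limits produce the correlation functions of $\mu_0P_t$. The first one is justified by domination by the pure birth process, and the other two by the construction above and the moment bound in Lemma \ref{1lm}. A sub-Poissonian state is determined by its correlation functions, so the two evolutions agree on the short interval. By iteration they agree for all $t$. \hfill$\square$

\subsection{The main inequality}\label{SSmain}

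The following statement is the core of the paper.

\begin{lemma}[Shift Lemma]\label{Shift}
Let $T\geq3$ be an integer, let $R\geq1$, and let $\mu$ be a probability measure on $\Gamma_0$ such that
\begin{equation}\label{supp}
\int\sum_{x\in\gamma}e^{\kappa|x|}\,\mu(d\gamma)\leq e^{\kappa R}.
\end{equation}
Then $\mu'=\mu P_{T+1}$ satisfies, for all $y\in\R$ and $s\geq0$,
\begin{eqnarray}
\|\mu'\tau_y-\mu'\|&\leq&C|y|(1+R/T)^{1/2}+C(R+T)T^{-5},\label{space}\\
\|\mu'P_s-\mu'\|&\leq&Cs(1+R/T)^{1/2}.\label{time}
\end{eqnarray}
\end{lemma}

Fix $F\in\cF_r$. For $g=(s,y)\in[0,\infty)\times\R$ put $S_g=P_s\tau_y$. For a compactly supported complex measure $\nu$ on $[0,\infty)\times\R$ with total variation $|\nu|$, put
\[
F_\nu=\int S_gF\,\nu(dg),\qquad \cN_t(\nu)=\sup_{\gamma\in\Gamma_0}|P_tF_\nu(\gamma)| .
\]
By Proposition \ref{1pn} the supremum over $\Gamma_*$ has the same value. The seminorm $\cN_t$ is nonincreasing in $t$, and
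\begin{equation}\label{N}
\cN_t(\nu)\leq|\nu|,\qquad \cN_t(\nu*\delta_{(s,y)})=\cN_{t+s}(\nu).
\end{equation}
Let $B_T=[0,T]\times[-T,T]$ and $\sigma_g=(\delta_0+\delta_g)/2$. We call $g$ \emph{pure} if it has the form $(0,y)$ or $(s,0)$.

\begin{lemma}\label{3lm}
There exist $g_0\in(0,1]$ and $T_0$ such that the following holds for all integers $T\geq\max(T_0,r)$, all $\nu$ supported in $B_T$, and all pure $g$ with $|g|\leq g_0$:
\begin{eqnarray}
\cN_{3T}(\delta_g-\delta_0)&\leq&C|g|+CT^{-4},\label{Lip}\\
\cN_{3T}(\nu)&\leq&\tfrac12\cN_T(\nu)+\tfrac12\cN_T(\nu*\sigma_g)+C|\nu|e^{-T}.\label{rec}
\end{eqnarray}
\end{lemma}

\begin{proof}
Take $\gamma\in\Gamma_0$ and $K=(3\omega+4C_0+1)/\omega$. Let $\mu$ be the law of $\gamma_1\cap[-KT,KT]$, where $\gamma_t$ starts from $\gamma$, and let $\mu'=\mu P_{T+1}$. By Lemma \ref{1lm}, the moments of $n_k(\gamma_1)$ are bounded uniformly in $\gamma$ and $k$. Hence (\ref{VR}) and (\ref{loc}) give, for each $\nu'$ supported in $B_{2T}$,
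\begin{equation}\label{cut}
|P_{2T+2}F_{\nu'}(\gamma)-\mu'(P_TF_{\nu'})|\leq C|\nu'|e^{3\omega T+4C_0T-\omega KT}=C|\nu'|e^{-T}.
\end{equation}
Moreover, (\ref{supp}) holds with $R=KT+C$. By Lemma \ref{Shift},
\begin{equation}\label{over}
\|\mu'S_g-\mu'\|\leq C|g|+CT^{-4}.
\end{equation}
These two bounds, with $\nu'=\delta_g-\delta_0$, prove (\ref{Lip}).

Choose $g_0$ and $T_0\geq3$ so that the right-hand side of (\ref{over}) is at most $1$. Then there is a positive measure $\mu^\flat$ of mass $1/2$ with $\mu^\flat\leq\mu'$ and $\mu^\flat\leq\mu'S_g$. The first inequality implies $\mu^\flat S_g\leq\mu'S_g$. Hence
\[
\mu'S_g=\mu^\sharp+\tfrac12\big(\mu^\flat+\mu^\flat S_g\big)
\]
with a positive measure $\mu^\sharp$ of mass $1/2$. All these measures are carried by $\Gamma_0$, and so
\[
|\mu'(P_TF_{\nu*\delta_g})|=|\mu^\sharp(P_TF_\nu)+\mu^\flat(P_TF_{\nu*\sigma_g})|\leq\tfrac12\cN_T(\nu)+\tfrac12\cN_T(\nu*\sigma_g).
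\]
Now apply (\ref{cut}) with $\nu'=\nu*\delta_g$ and take the supremum over $\gamma$. By (\ref{N}) we have $\cN_{3T}(\nu)\leq\cN_{2T+2}(\nu*\delta_g)$, which yields (\ref{rec}).
\end{proof}

Let $t$ be large, depending on $r$. Put $T=\lfloor\sqrt t\rfloor$ and $n=\lfloor\log_3T\rfloor$. Then $3^nT\leq t$ and $c\log t\leq n\leq T/2$. If $\nu$ is supported in $B_{T/2}$, all the measures $\nu*\sigma_g^{*j}$, $j\leq n$, are supported in $B_T$. We apply (\ref{rec}) successively with $3^{n-1}T,\dots,3T,T$ in place of $T$. Together with (\ref{N}) this gives
\begin{equation}\label{iter}
\cN_t(\nu)\leq2^{-n}\sum_{j=0}^n\binom nj\,|\nu*\sigma_g^{*j}|+C|\nu|e^{-T}.
\end{equation}

\subsection{The proof of Theorems \ref{1tm} and \ref{2tm}}

It is enough to consider large $t$.

\subsubsection{General shifts}

Take $\nu=\delta_g-\delta_0$ with pure $g$, $0<|g|\leq g_0$. The binomial coefficients are unimodal, hence
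\[
|\nu*\sigma_g^{*j}|=2^{1-j}\binom{j}{\lfloor j/2\rfloor}\leq\frac{2}{\sqrt{j+1}} .
\]
Since $2^{-n}\sum_j\binom nj(j+1)^{-1}\leq2/(n+1)$, the bound (\ref{iter}) gives $\cN_t(\nu)\leq C/\sqrt{\log t}$, uniformly in $F\in\cF_r$. A pure shift of length at most $h$ is a sum of $\lceil h/g_0\rceil$ short ones, and (\ref{N}) applies to each of them. Integration with respect to $\mu_0$ yields (\ref{main}).

\subsubsection{Fourier modes}

First let $t^{1/4}\leq R\leq2t^{1/4}$. Let $\nu$ be the measure $R^{-1}e^{iqx}dx$ on $\{0\}\times[0,R]$, and let $g=(0,y)$ with $y=\min(g_0,\pi/|q|)$. Then
\[
\left|\nu*\sigma_g-\tfrac12(1+e^{-iqy})\nu\right|\leq1/R,
\]
and by induction $|\nu*\sigma_g^{*j}|\leq\cos^j(qy/2)+j/R$. Our choice of $y$ ensures that $0\leq\cos(qy/2)\leq1-c\min(q^2,1)$. By (\ref{iter}),
\[
\cN_t(\nu)\leq\left(1-\tfrac c2\min(q^2,1)\right)^n+n/R+Ce^{-T}\leq Ct^{-\beta\min(q^2,1)}
\]
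for some $\beta\in(0,1/8]$. For larger $R$, divide $[0,R]$ into intervals with lengths in $[t^{1/4},2t^{1/4}]$ and use (\ref{N}). This proves (\ref{mode}).

\subsubsection{Periodic states}

If $\mu_0\tau_p=\mu_0$, the function $u(x)=\mu_t(\tau_xF)$ is $p$-periodic. By (\ref{mode}), with $R$ a multiple of $p$, all its Fourier coefficients except the mean $\hat u_0$ are bounded by $C_rt^{-2\beta_p}$. By (\ref{Lip}),
\[
|u(x)-u(x')|\leq C|x-x'|+Ct^{-4},\qquad |x-x'|\leq g_0 .
\]
Let $j_h$ be the triangular probability density on $[-h,h]$, $h\leq g_0$. Its Fourier transform satisfies $\sum_{l\in\Z}|\hat\jmath_h(2\pi l/p)|\leq C_p/h$. Therefore
\[
|u-\hat u_0|\leq|u-u*j_h|+|u*j_h-\hat u_0|\leq Ch+Ct^{-4}+C_{r,p}h^{-1}t^{-2\beta_p}.
\]
The choice $h=t^{-\beta_p}$ gives (\ref{per}). \hfill$\square$

\begin{proof}[Proof of Corollary \ref{1co}]
Let $G$ be supported in $[-r,r]^n$, $|G|\leq1$, and let $\Phi(\gamma)$ be the sum of $G$ over ordered $n$-tuples of distinct points of $\gamma$. For any two states,
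\[
|\mu(\Phi)-\mu'(\Phi)|\leq\|\mu-\mu'\|_r^{1/2}\big(\mu(\Phi^2)+\mu'(\Phi^2)\big)^{1/2}.
\]
For $\mu_t$, $t\geq1$, and for its translates, the second moments of $\Phi$ are bounded by Lemma \ref{1lm}. Take the supremum over $G$ and use (\ref{main}) and (\ref{per}). For the last claim, also average over $y\in[0,p]$.
\end{proof}

\subsection{The proof of Theorem \ref{3tm}}

\subsubsection{Claim (i)}
Apply (\ref{main}) with the initial state $\mu_{t_0}$ and let $t_0\to-\infty$.

\subsubsection{Claim (ii)}
Fix $r$ and $\varepsilon>0$, and consider a finite system at a time $t\geq h+1$. By Lemma \ref{1lm}, the probability that an entity present in $[-r,r]$ at time $t-h$ is still alive at time $t$ is at most $C_re^{-mh}$. We choose $h$ so that this is less than $\varepsilon/2$.

The intensity of births at the points of $[-r,r]$ is at most $C_rM_0(\gamma_s)$. The supremum of $M_0(\gamma_s)$ over $s\in[t-h,t]$ is bounded by $M_0(\gamma_{t-h})$ plus the contribution of all births in this time interval. Its expectation is therefore at most $C(1+h)$. Generate the births by thinning a Poisson process. We see that, with probability at least $1-\varepsilon$, the set $\gamma_t\cap[-r,r]$ is contained in a Poisson process on $[-r,r]$ of some intensity $K=K(r,\varepsilon)$. Hence, for each measurable set $\mathcal A$ of configurations in $[-r,r]$,
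\[
\Prob\big(\gamma_t\cap[-r,r]\in\mathcal A\big)\leq\varepsilon+\int_{\mathcal A}K^{|\eta|}\lambda(d\eta).
\]
This bound is uniform in the initial configuration, so it holds for $\mu_t$.

Thus, for large $t$, the projection of $\mu_t$ to $[-r,r]$ is within $\varepsilon$ in total variation of a measure dominated by the finite measure $K^{|\eta|}\lambda(d\eta)$. Such measures form a sequentially compact set for setwise convergence, by the weak$^*$ compactness of the unit ball of $L^\infty$. A diagonal argument in $\varepsilon$ and $r$ yields a subsequence of $\mu_{t_n}$ that converges locally to a probability measure $\mu$. It is a state by Lemma \ref{1lm}. By (\ref{Feller}) and (\ref{main}), along this subsequence,
\[
\mu(P_sF)=\lim\mu_{t_n+s}(F)=\lim\mu_{t_n}(F)=\mu(F).
\]

\subsubsection{Claim (iii)}
Let $F,G\in\cF_r$. The operators $P_t$ are contractions in $L^2(\mu)$, and by claim (i) the $\tau_y$ are isometries. By the mean ergodic theorem, $A_nF=n^{-1}\sum_{j<n}P_jF$ converges in $L^2(\mu)$ to a function $F_\infty$ with $P_1F_\infty=F_\infty$. By Theorem \ref{1tm}, applied to Dirac initial states, $P_j(F-A_nF)\to0$ uniformly as $j\to\infty$, for each $n$. Hence $P_jF\to F_\infty$ in $L^2(\mu)$. The same theorem then gives
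\[
P_sF_\infty=F_\infty,\qquad \tau_yF_\infty=F_\infty ,
\]
and it follows that $P_tF\to F_\infty$. Define $G_\infty$ in the same way.

Stationarity and $P_sF_\infty=F_\infty$ imply that $F_\infty(\gamma_s)=F_\infty(\gamma_0)$ almost surely. So $\mu$ conditioned on a set $\{F_\infty>u\}$ of positive measure is stationary. If $\mu$ is extreme, this forces $F_\infty=\mu(F)$.

It remains to prove that $\mu(F\,\tau_xG)\to\mu(F_\infty G_\infty)$. We claim that, for fixed $t$,
\begin{equation}\label{fact}
\mu\big(|P_t(F\,\tau_xG)-P_tF\cdot P_t\tau_xG|\big)\to0,\qquad|x|\to\infty .
\end{equation}
For $|x|>2R$ let $\xi$ and $\xi'$ be the parts of $\gamma$ within distance $R$ of $0$ and of $-x$, respectively. By Lemma \ref{2lm}, with $y=0$ and $y=-x$, we may replace $\gamma$ in the three terms of (\ref{fact}) by $\xi\cup\xi'$, $\xi$ and $\xi'$. The error is at most $C_{t,r}e^{-\omega R}$, uniformly in $x$.

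The process started from $\xi\cup\xi'$ coincides with the union of two independent processes started from $\xi$ and $\xi'$, until a member of one family kills a member of the other. By (\ref{spread}), the probability that by time $t$ this happens, or that one family enters the window of the other, is at most
\[
C_{t,r,R}\,e^{-\kappa|x|}(1+|\xi|)(1+|\xi'|).
\]
Letting $|x|\to\infty$ and then $R\to\infty$, we get (\ref{fact}). By stationarity and $\tau_xG_\infty=G_\infty$,
\[
\limsup_{|x|\to\infty}|\mu(F\,\tau_xG)-\mu(F_\infty G_\infty)|\leq\|P_tF-F_\infty\|_{L^2(\mu)}+\|P_tG-G_\infty\|_{L^2(\mu)} .
\]
The right-hand side tends to zero as $t\to+\infty$. \hfill$\square$

\section{The Proof of the Shift Lemma}\label{S5}

We start the finite process from $\mu$ at time $-1$, so that $\mu'$ is the law of $\gamma_T$. Then claim (i) of Lemma \ref{1lm} applies to $\gamma_0$, and claim (ii) applies to all time intervals $[l,l+1]$ with $l\geq0$.

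The plan is to displace each entity by an amount that grows slowly with its time of birth. The probability of a history changes smoothly under such a displacement only if the kernels are smooth. We therefore split off from the kernels small irregular parts. Entities that interact through these parts are joined by bonds and are displaced together.

\subsection{An auxiliary model}

Let $\varepsilon\in(0,1]$; its value will be fixed in Lemma \ref{4lm}. There exist even functions $f^{\pm}\in C_0^\infty(\R)$, $f^\pm\geq0$, and $\bar b\in C^\infty(\R)$, with $\bar b(x)=Ae^{-4\kappa|x|}$ for large $|x|$, such that
\begin{gather}
b^{\pm}:=(f^{\pm})^4\leq a^{\pm},\qquad a^{-}\leq\bar b,\nonumber\\
\int\left[(a^{+}-b^{+})+(\bar b-b^{-})\right]e^{2\kappa|x|}\,dx\leq\varepsilon .\label{eps}
\end{gather}
Indeed, the tails of this integral are controlled by (\ref{ass}). On a compact interval the kernels are Riemann integrable, so one can smooth suitable lower and upper step functions. We put
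\[
u^{\pm}=a^{\pm}-b^{\pm},\qquad \psi=\bar b-b^{-},
\]
so that $0\leq u^{-}\leq\psi$.

On $[0,T]$ we realize the process as follows. The members of $\gamma_0$ are called \emph{founders}. Entity $i$ has position $x_i$ and birth time $t_i$, with $t_i=0$ for founders. A \emph{pair} $(i,i')$ consists of a non-founder $i$ and an entity $i'$ that is alive just before $t_i$.
\begin{itemize}
\item[(a)] At time $t_i$, entity $i$ receives an independent exponential variable $\ell_i$ of rate $m$. It dies at time $t_i+\ell_i$, unless it is killed earlier.
\item[(b)] A living entity at $x$ produces offspring in $dy$ at rate $b^{+}(y-x)dy$ (\emph{regular births}) and at rate $u^{+}(y-x)dy$ (\emph{irregular births}).
\item[(c)] While both members of a pair are alive, each kills the other at rate $b^{-}(x_i-x_{i'})$ (\emph{regular killings}). Two founders kill each other at rate $a^{-}(x_i-x_{i'})$.
\item[(d)] At time $t_i$, for each pair $(i,i')$ and each of the two directions $i\to i'$ and $i'\to i$, we sample a Poisson process on $[t_i,t_i+\ell_i]$ of rate $\psi(x_i-x_{i'})$. Each of its points is declared \emph{active} with probability $(u^{-}/\psi)(x_i-x_{i'})$. At an active point a killing in the given direction takes place, provided both entities are alive.
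\end{itemize}
The resulting configuration process has generator $L$. Compensators are taken with respect to the filtration generated by everything sampled up to the current time.

A pair $(i,i')$ is a \emph{bond} if $i$ is an irregular offspring of $i'$, or if one of its two Poisson processes in (d) is nonempty. Thus a bond is created at the birth of its younger member. The connected components of the graph of bonds are called \emph{clusters}. Let $\hat t_i$ be the earliest birth time in the cluster of $i$, and put $d_i=\ell_i+t_i-\hat t_i$. For each pair we have $0\leq t_i-t_{i'}\leq\ell_{i'}$, hence
\begin{equation}\label{dd}
|\hat t_i-\hat t_{i'}|\leq d_i+d_{i'} .
\end{equation}

\subsection{The clusters}

A \emph{block} is $z=(l,k)\in\Z^2$ with $-1\leq l<T$. A non-founder $i$ belongs to $z$, written $i\in z$, if $t_i\in[l,l+1)$ and $x_i\in\Delta_k$. The founders in $\Delta_k$ belong to $(-1,k)$. Let $s_i$ be the largest length $|x_i-x_{i'}|$ of the bonds created at the birth of $i$, with $s_i=0$ if there are none. Set
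\[
\rho_z=1+\sum_{i\in z}(1+\ell_i+s_i),\qquad D_z=\max_{i\in z}\,(t_i-\hat t_i),
\]
where $\max\emptyset=0$. A block is \emph{marked} if a bond is created at the birth of one of its members.

\begin{lemma}\label{4lm}
If $\varepsilon$ is small enough, depending only on $m$ and $a^\pm$, then for all blocks $z$ and all $u\geq0$,
\[
\Prob(\rho_z>u)+\Prob(D_z>u)\leq Ce^{-cu}.
\]
\end{lemma}

\begin{proof}
The constants in this proof do not depend on $\varepsilon$. For $y\in\Delta_k$ we have $E^{+}(y,\gamma)\leq CM_k(\gamma)$. By (\ref{eps}),
\[
\sum_{x\in\gamma}\int_{\Delta_k}(u^{+}+\psi)(y-x)\,e^{\kappa|y-x|}\,dy\leq C\varepsilon M_k(\gamma).
\]
Given $x_i$ and $\ell_i$, rule (d) makes $(i,i')$ a bond with probability at most $2\ell_i\psi(x_i-x_{i'})$. Consequently, the births in $\Delta_k$ that create a bond occur at rate at most
\begin{equation}\label{r1}
C\varepsilon(M_k+M_k^2)\leq C\varepsilon H_k .
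\end{equation}
Put $\theta_0=\min(\kappa,m/2)$. We bound $e^{\theta_0s_i}$ by $1$ plus the sum of $e^{\kappa|x_i-x_{i'}|}$ over the bonds created by $i$, and use $\E(1+\ell_i)e^{\theta_0\ell_i}<\infty$. This shows that the sum of $e^{\theta_0(1+\ell_i+s_i)}$ over the births in $\Delta_k$ has a compensator with density at most
\begin{equation}\label{r2}
C(M_k+\varepsilon M_k+\varepsilon M_k^2)\leq CH_k .
\end{equation}

Let $S$ be a finite set of blocks with $l\geq0$. Attach to their members weights $w_i\geq0$ that are determined at birth, and let $\Lambda$ be the compensator of $\sum_i(e^{2w_i}-1)$. Then $\exp(2\sum_iw_i-\Lambda)$ is a supermartingale, and the Cauchy--Schwarz inequality gives $\E e^{\sum_iw_i}\leq(\E e^{\Lambda})^{1/2}$. By Lemma \ref{1lm},
\begin{equation}\label{exp}
\Lambda\leq c_*\sum_{(l,k)\in S}\int_l^{l+1}H_k(\gamma_t)\,dt\quad\Longrightarrow\quad \E e^{\sum_iw_i}\leq C^{|S|}.
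\end{equation}

First let $w_i=w$ if the birth of $i$ creates a bond, and $w_i=0$ otherwise. By (\ref{r1}) the hypothesis of (\ref{exp}) holds for $e^{2w}=c/\varepsilon$, provided $\varepsilon<c$. Blocks with $l=-1$ are never marked. So, for every finite set $S$ of blocks,
\begin{equation}\label{mark}
\Prob(\text{all blocks of }S\text{ are marked})\leq(C\sqrt\varepsilon)^{|S|}.
\end{equation}

Next let $w_i=\theta(1+\ell_i+s_i)$ with $2\theta\leq\theta_0$. For $u\geq0$ we have $e^{2\theta u}-1\leq(2\theta/\theta_0)e^{\theta_0u}$. By (\ref{r2}) the hypothesis of (\ref{exp}) holds for small $\theta$. For blocks with $l=-1$, the variables $\ell_i$ are independent given $\gamma_0$, and claim (i) of Lemma \ref{1lm} gives the same bound. We combine the two cases by the Cauchy--Schwarz inequality. For some $\theta>0$ and every finite set $S$ of blocks, this yields
\begin{equation}\label{size}
\E\exp\Big(\theta\sum_{z\in S}\rho_z\Big)\leq C^{|S|}.
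\end{equation}
In particular, the bound for $\rho_z$ follows.

Call two distinct blocks $z,z'$ \emph{linked} if a bond joins a member of one to a member of the other. Then at least one of them is marked. If the bond is $(i,i')$, the cell indices of the blocks differ by at most $s_i+1$, and their time indices by at most $\ell_{i'}+1$. Hence $\|z-z'\|_1\leq\rho_z+\rho_{z'}$.

Suppose that $D_z>u\geq1$. Then there is a self-avoiding path $z=z_0,z_1,\dots,z_n$ of linked blocks, $n\geq1$, whose length $\mathcal L=\sum_j\|z_j-z_{j-1}\|_1$ is at least $u-1$. For such a path, at least $n/2$ of its blocks are marked, and $\sum_j\rho_{z_j}\geq\mathcal L/2$. Assume that $C\sqrt\varepsilon\leq1$ in (\ref{mark}). By (\ref{mark}) and (\ref{size}), the probability that a given path is linked is at most
\[
\min\left\{2^{n+1}(C\sqrt\varepsilon)^{n/2},\ C^{n+1}e^{-\theta\mathcal L/2}\right\}\leq C\big(C\varepsilon^{1/8}\big)^ne^{-\theta\mathcal L/4},
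\]
where we have bounded the minimum by the geometric mean. Summation over the paths gives
\[
\Prob(D_z>u)\leq Ce^{-\theta(u-1)/8}\sum_{n\geq1}\Big(C\varepsilon^{1/8}\sum_{z'\in\Z^2}e^{-\theta\|z'\|_1/8}\Big)^n .
\]
The series converges if $\varepsilon$ is small.
\end{proof}

We now fix $\varepsilon$, and with it $f^\pm$ and $\bar b$. For $0\leq l<T$, an entity \emph{visits} $(l,k)$ if it is located in $\Delta_k$ and is alive at some time in $[l,l+1)$. Let $Y(l,k)$ be the number of visitors plus the maximum of $d_i$ over them. Note that $Y(l,k)$ is either $0$ or at least $1$.

\begin{lemma}\label{5lm}
For each $l$ with $0\leq l<T$,
\[
\sum_{k\in\Z}\E\,Y(l,k)^5\leq C(R+T).
\]
\end{lemma}

\begin{proof}
A visitor of $(l,k)$ belongs to a block $(l',k)$ with $l'\leq l$ and has $\ell_i\geq l-l'-1$. Hence
\[
Y(l,k)\leq\sum_{l'\leq l}\big(2\rho_{(l',k)}+D_{(l',k)}\big)\,\mathbb I\{\rho_{(l',k)}\geq l-l'\}.
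\]
By Lemma \ref{4lm} and the Minkowski and Cauchy--Schwarz inequalities, $\E Y(l,k)^{10}\leq C$. By (\ref{spread}) and (\ref{supp}),
\[
\Prob(Y(l,k)>0)\leq\min\{1,e^{CT+\kappa R-\kappa|k|}\}.
\]
It remains to sum over $k$ the inequality $\E Y^5\leq(\E Y^{10})^{1/2}\,\Prob(Y>0)^{1/2}$.
\end{proof}

\subsection{The shift in time}

Compare the law of the path on $[0,T]$ with the law of the process that has the same $\gamma_0$ and generator $(1+s/T)L$. The latter process has law $\mu'P_s$ at time $T$. Let $J$ be the number of jumps of the original process in $[0,T]$. The relative entropy of the first law with respect to the second equals
\[
\Big(\frac sT-\log\Big(1+\frac sT\Big)\Big)\E J\leq\frac{s^2}{2T^2}\,\E J .
\]
Each entity accounts for at most two jumps, so $\E J\leq CT(R+T)$ by Lemma \ref{5lm}. Pinsker's inequality now gives (\ref{time}).

\subsection{The shift in space}

\subsubsection{The skeleton}

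Number the non-founders $1,\dots,n$ in the order of birth, and let $x=(x_1,\dots,x_n)$. The \emph{skeleton} $\fs$ is the record of the history on $[0,T]$ with $x$ omitted. It consists of:
\begin{itemize}
\item the configuration $\gamma_0$ and the variables $\ell_i$;
\item the time, the type and the parent $\pi(i)$ of each birth;
\item the time, the killer and the victim of each killing in (c);
\item the points sampled in (d), with their directions and activity.
\end{itemize}
The skeleton determines who is alive at each time. It therefore determines the pairs, the bonds, the times $\hat t_i$, and the length $o_{ii'}\leq\ell_i$ of the part of $[0,T]$ in which both members of a pair are alive.

Let $\Sigma(d\fs)$ be the product of the law of $\gamma_0$, the counting measure on the discrete data, and the Lebesgue measure on the times and lifetimes. The density of a history is the product of the intensities of its events and the exponential of minus the integrated total rate. With respect to $\Sigma(d\fs)\,dx$ it equals
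\begin{eqnarray}
p(\fs,x)&=&p_0(\fs,x)\prod_{\text{regular births}}b^{+}(x_i-x_{\pi(i)})\prod_{\text{regular killings}}b^{-}(x_i-x_{i'})\nonumber\\
&&\times\exp\Big(-2\sum_{\text{pairs}}\big[\ell_i\,\psi(x_i-x_{i'})+o_{ii'}\,b^{-}(x_i-x_{i'})\big]\Big).\label{dens}
\end{eqnarray}
Here $p_0$ contains the factors that depend only on $\fs$. Among them are those due to the competition between founders and to the total birth rate $\langle a^{+}\rangle|\gamma_t|$. It also contains a factor $u^{+}$ for each irregular birth, $u^{-}$ for each active point, and $\psi-u^{-}$ for each inactive point. Thus $p_0$ depends on $x$ only through the differences $x_i-x_{i'}$ along bonds.

\subsubsection{The deformation}

Let $\chi$ be the function that equals $0$ on $[0,T/3]$, equals $1$ on $[2T/3,T]$, and is linear in between. Put $v_i=\chi(\hat t_i)$. The vector $v$ depends only on $\fs$. It is constant on clusters and vanishes on founders. By (\ref{dd}), for every pair,
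\begin{equation}\label{dv}
|v_i-v_{i'}|\leq\frac3T\,(d_i+d_{i'}).
\end{equation}
The map $(\fs,x)\mapsto(\fs,x+yv)$ preserves both $\Sigma(d\fs)\,dx$ and $p_0$.

Let $\mathcal G$ be the event that $v_i=1$ for all entities alive at time $T$. On $\mathcal G$ this map replaces $\gamma_T$ by $\gamma_T+y$. Hence
\begin{equation}\label{TV}
\|\mu'\tau_y-\mu'\|\leq2\,\Prob(\mathcal G^c)+\iint|p(\fs,x-yv)-p(\fs,x)|\,dx\,\Sigma(d\fs).
\end{equation}
An entity with $v_i<1$ that is alive at time $T$ has $\hat t_i<2T/3$ and $t_i+\ell_i\geq T$, so that $d_i>T/3$. By Lemma \ref{5lm},
\begin{equation}\label{Gc}
\Prob(\mathcal G^c)\leq\sum_k\Prob\big(Y(T-1,k)>T/3\big)\leq C(R+T)T^{-5}.
\end{equation}

To estimate the integral in (\ref{TV}), fix $\fs$ with $v\neq0$ and consider $\varphi(y)=p(\fs,x+yv)$. By (\ref{dens}) it is a smooth nonnegative function. It has compact support. Indeed, some entity has $v_i\neq v_{\pi(i)}$; its birth is regular, and $b^{+}$ has compact support. The derivative $\varphi'$ vanishes at the zeros of $\varphi$, so $\varphi''$ integrates to zero over each component of $\{\varphi>0\}$. Therefore
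\begin{equation}\label{Fisher}
\int_{\{\varphi>0\}}\frac{(\varphi')^2}{\varphi}\,dy=\int_{\{\varphi>0\}}\varphi\,(-\log\varphi)''\,dy .
\end{equation}
On $\{f^\pm>0\}$ we have
\[
(-\log b^{\pm})''=4\,\frac{((f^{\pm})')^2-f^\pm(f^{\pm})''}{(f^{\pm})^2}\leq Cg^{\pm},\qquad g^{\pm}:=(f^{\pm})^{-2}.
\]
Also, $|\psi''(x)|+|(b^{-})''(x)|\leq Ce^{-\kappa|x|}$. By (\ref{dens}) and (\ref{dv}), wherever $p>0$,
\[
-\partial_v^2\log p\leq CT^{-2}(\Xi_1+\Xi_2),
\]
where $\partial_v$ is the derivative in $x$ along $v$, and
\[
\Xi_1=\sum_{\text{pairs}}\ell_i\,e^{-\kappa|x_i-x_{i'}|}(d_i+d_{i'})^2,\qquad
\Xi_2=\sum_{\text{regular events}}g^{\pm}(x_i-x_{i'})(d_i+d_{i'})^2 .
\]
In $\Xi_2$ we use $g^{+}$ for births and $g^{-}$ for killings, and $i,i'$ are the two entities involved. We integrate (\ref{Fisher}) over all lines parallel to $v$ and over $\fs$. By the Cauchy--Schwarz inequality, the integral in (\ref{TV}) is at most
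\begin{equation}\label{score}
|y|\iint|\partial_vp|\leq|y|\Big(\iint_{\{p>0\}}\frac{(\partial_vp)^2}{p}\Big)^{1/2}\leq\frac{C|y|}{T}\big(\E\,\Xi_1+\E\,\Xi_2\big)^{1/2}.
\end{equation}

\subsubsection{The cost of the deformation}

Consider the pairs with $t_i\in[l,l+1)$, $x_i\in\Delta_k$ and $x_{i'}\in\Delta_{k'}$. Their members visit $(l,k)$ and $(l,k')$, respectively. So these pairs contribute to $\Xi_1$ at most
\[
Ce^{-\kappa|k-k'|}\big(Y(l,k)+Y(l,k')\big)^5 .
\]
It follows that $\Xi_1\leq C\sum_{l,k}Y(l,k)^5$.

Let the supports of $f^{\pm}$ lie in $[-K,K]$, and put $\bar Y(l,k)=\sum_{|k'-k|\leq K+1}Y(l,k')$. Let $Z(l,k)$ be the sum of $g^{\pm}(x_i-x_{i'})$ over the regular events in the time interval $[l,l+1)$ whose newborn or victim lies in $\Delta_k$. These events contribute to $\Xi_2$ at most
\[
4Z(l,k)\bar Y(l,k)^2\leq2Z(l,k)^2+2\bar Y(l,k)^4 .
\]
The weights $g^\pm$ are unbounded, but on $\{f^\pm>0\}$ both $b^{\pm}g^{\pm}=(f^{\pm})^2$ and $b^{\pm}(g^{\pm})^2=1$ are bounded. Hence the compensator of $Z(l,k)$ and the predictable quadratic variation of its martingale part are both at most $C\bar Y(l,k)^2$. Since $\bar Y$ is either $0$ or at least $1$, we get
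\[
\E Z(l,k)^2\leq C\,\E\bar Y(l,k)^4\leq C\,\E\bar Y(l,k)^5 .
\]
By Lemma \ref{5lm} we conclude that
\[
\E\,\Xi_1+\E\,\Xi_2\leq C\sum_{l=0}^{T-1}\sum_{k\in\Z}\E\,Y(l,k)^5\leq CT(R+T).
\]
Inserting this in (\ref{score}), and using (\ref{TV}) and (\ref{Gc}), we obtain (\ref{space}). Lemma \ref{Shift} is proved. \hfill$\square$

\end{document}
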